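# Exact transversality criteria for semidirect sums of matroids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bonin and Kung gave sufficient conditions for a principal sum of two matroids to be transversal or fundamental transversal. We give necessary and sufficient conditions. They hold for a larger, self-dual class of semidirect sums, in which the two matroids are joined along an arbitrary bipartite graph. The conditions can be tested in polynomial time for principal sums, while testing them is coNP-complete for the whole class. The same reduction shows that it is coNP-hard to decide whether a contraction of a transversal matroid is transversal, which answers a question of Bastida. We also correct one assertion of the Bonin–Kung theorem and answer a uniform version of their question on duals.

## 1. Introduction

Let $M$ and $N$ be matroids on disjoint finite sets $S$ and $T$. Put $E=S\cup T$ and $N_0=N\oplus U_{0,S}$. A *semidirect sum* of $M$ and $N$ is a matroid $K$ on $E$ with $K|S=M$ and $K/S=N$.

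Bonin and Kung [3, Theorem 2.6] proved that the matroid union $M^+\vee N_0$ is a semidirect sum for every rank-preserving extension $M^+$ of $M$ to $E$. We call it a *union sum* of $M$ and $N$. For $A\subseteq S$ and $B\subseteq T$, the *principal sum* $(M,N;A,B)$ is the union sum in which $M^+$ has the elements of $B$ placed freely on $\mathrm{cl}_M(A)$ and those of $T-B$ added as loops.

We write $M+_Ae$ for the extension of $M$ by one element placed freely on $\mathrm{cl}_M(A)$. We shorten "fundamental transversal" to *fundamental*.

### Previous results

Theorem 5.1 of [3] asserts the following. (References to [3] are to the arXiv version.)

1. If $M$ and $N$ are transversal and $A$ is a cyclic flat of $M$, then $(M,N;A,B)$ is transversal.
2. If $M$ and $N$ are fundamental, $A$ is a cyclic flat of $M$, and $B$ is a cyclic flat of $N^*$, then $(M,N;A,B)$ is fundamental.
3. If a union sum is transversal, then so are $M$ and $N$.
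4. If a union sum is fundamental, then so are $M$ and $N$.

An exact criterion was known for the free product $(M,N;S,T)$: it is transversal, or fundamental, if and only if both factors are (Crapo and Schmitt [7]; Bonin, Kung and de Mier [4]). Bonin [2, Lemma 2.5] records that $M+_Ae$ is transversal if $A$ meets only $r(A)$ sets of some presentation of $M$. Narayanan [10] studies the decomposition of principal sums. I know of no earlier exact criterion for general principal sums.

On the algorithmic side, Bastida [1] showed how to decide in polynomial time whether a single-element contraction of a transversal matroid is transversal; see also Toft [12]. For arbitrary contractions, Bastida placed the problem in $\Sigma_2^p$ and asked whether it is in NP, or even in P.

### New results

Let $\Gamma\subseteq S\times T$ be a bipartite graph, and write $\Gamma(W)$ for the set of neighbours of a set $W$. Let $M_\Gamma$ be obtained from $M$ by adding each $t\in T$ freely on $\mathrm{cl}_M(\Gamma(t))$. The *bipartite sum* is
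$$(M,N;\Gamma)=M_\Gamma\vee N_0 .$$
Principal sums are the case $\Gamma=A\times B$. The new class is much larger. For example, if $M$ is free and $r(N)=0$, there are $2^{|S||T|}$ distinct bipartite sums and at most $2^{|S|+|T|}$ principal sums. Proposition 3.2 characterizes the class intrinsically.

A *presentation* of a transversal matroid of rank $r$ will always have exactly $r$ sets. We use the following terms.

- A set $X$ is *tight* in a presentation if it meets exactly $r(X)$ of the sets.
- A basis is *adapted* to $X$ if it contains $r(X)$ elements of $\mathrm{cl}(X)$.
- A basis is *fundamental* if it is adapted to every cyclic set.
- For a family $\mathcal F$ of subsets of $S$, the matroid $M_{\mathcal F}$ is obtained from $M$ by adding one element $e_A$ freely on $\mathrm{cl}_M(A)$ for each $A\in\mathcal F$.

**Theorem 1.** *Let $K=(M,N;\Gamma)$, and put*
$$\mathcal F=\{\Gamma(C): C\text{ a circuit of }N\},\qquad \mathcal G=\{\Gamma(C^*): C^*\text{ a cocircuit of }M\}.$$

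*(a) The following are equivalent:*

- *(i) $K$ is transversal;*
- *(ii) $N$ is transversal, and $M$ has a presentation in which every member of $\mathcal F$ is tight;*
- *(iii) $N$ and $M_{\mathcal F}$ are transversal.*

*(b) The following are equivalent:*

- *(i) $K$ is fundamental;*
- *(ii) $M$ has a fundamental basis adapted to every member of $\mathcal F$, and $N^*$ has a fundamental basis adapted to every member of $\mathcal G$;*
- *(iii) $M_{\mathcal F}$ and $(N^*)_{\mathcal G}$ are fundamental.*

We show that $K^*=(N^*,M^*;\Gamma)$, so part (a) also determines when $K^*$ is transversal. For principal sums we obtain the exact form of statements 1 and 2.

**Corollary 2.** *Let $K=(M,N;A,B)\ne M\oplus N$, with $A$ and $B$ arbitrary.*

*(a) $K$ is transversal if and only if $M+_Ae$ and $N$ are transversal.*

*(b) $K$ is fundamental if and only if $M+_Ae$ and $N^*+_Be$ are fundamental.*

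Cyclic sets and spanning sets are tight in every presentation, and every fundamental basis is adapted to them. So Theorem 1 contains statements 1 and 2 and the results on free products. The cyclic-flat hypotheses are far from necessary. For instance, Theorem 1 shows that every principal sum of two uniform matroids is fundamental.

We also determine the complexity of the criteria.

**Theorem 3.** *Suppose that $M$ and $N$ are transversal and given by presentations. Consider the problems of deciding whether $(M,N;\Gamma)$ is transversal and whether it is fundamental.*

*(a) If $\Gamma$ is given as a union of $k$ complete bipartite graphs, both problems can be solved in time $2^{O(k)}|E|^{O(1)}$, and a presentation is found when one exists. In particular, both are in P for principal sums.*

*(b) For arbitrary $\Gamma$, both problems are coNP-complete, even when $M$ is uniform and $N$ is fundamental.*

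Statement 3 gives a sufficient condition for a contraction of a transversal matroid to be transversal. The next theorem shows that no exact condition can be tested efficiently unless P = NP.

**Theorem 4.** *Given a presentation of a transversal matroid $K$ and a set $S$, it is coNP-hard to decide whether $K/S$ is transversal. Hence this problem is not in NP unless NP = coNP.*

Finally we consider arbitrary union sums. The assertion about $M$ in statement 4 is false. Its proof passes to the dual, which need not be a union sum. Bonin and Kung ask, after their Theorem 3.8, when the dual is one. We determine the extensions $M^+$ for which this holds for every $N$.

**Theorem 5.** *(a) If a union sum of $M$ and $N$ is fundamental, then $M$ is transversal and $N$ is fundamental. Conversely, if $M$ is any transversal matroid and $N$ is fundamental with at least $r(M)$ loops, then some union sum of $M$ and $N$ is fundamental.*

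*(b) For a rank-preserving extension $M^+$ of $M$ to $E$, the following are equivalent:*

- *(i) for every matroid $N$ on $T$, the dual of $M^+\vee N_0$ is a union sum of $N^*$ and $M^*$;*
- *(ii) there is a matroid $L$ on $E$, having $S$ as a basis, such that the bases of $M^+$ are the sets $B-B^*$, where $B$ is a basis of $L$ and $B^*\subseteq B$ is a basis of $M^*$.*

We do not settle the duality question for a single prescribed $N$. Nor do we extend Theorem 1 to all union sums. When $r(N)=0$, a union sum is an arbitrary matroid with a spanning set $S$, so that problem contains the general problem of recognizing transversal matroids.

## 2. Presentations

This section collects standard facts; compare [2, 4]. Let $R$ be a matroid on $E$ with rank function $r$. Write $\mathrm{cyc}(X)$ for the union of the circuits contained in $X$. For a set system $\mathcal P=(P_i)$, put
$$s(X)=s_{\mathcal P}(X)=\{i:P_i\cap X\neq\emptyset\}.$$
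If $\mathcal P$ presents $R$, then $|s(X)|\ge r(X)$, with equality exactly when $X$ is tight.

**Lemma 2.1.** *Fix a presentation of $R$.*

*(a) If $X$ is tight, then $\mathrm{cl}(X)=\{e:s(e)\subseteq s(X)\}$. A set is tight if and only if its closure is tight.*

*(b) Unions of tight sets are tight, and cyclic sets are tight.*

*(c) If $X$ and $Y$ are tight and $r(X)+r(Y)=r(X\cup Y)+r(X\cap Y)$, then $|s(X)\cap s(Y)|=r(X\cap Y)$, and $X\cap Y$ is tight.*

*(d) At most $r(R)$ hyperplanes are tight.*

*Proof.* (a) A basis of $X$ is matched onto $s(X)$. If $s(e)\not\subseteq s(X)$, this matching extends to $e$. Otherwise $r(X\cup e)\le |s(X)|=r(X)$. The second assertion follows from the first and from $s(X)\subseteq s(\mathrm{cl}(X))$.

(b) Let $X$ and $Y$ be tight. Match $s(X)$ into $X$ and $s(Y)-s(X)$ into $Y$. The second matching uses no element of $X$, so $r(X\cup Y)\ge|s(X\cup Y)|$. Circuits are tight by Hall's theorem, so cyclic sets are tight.

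(c) By (b), $|s(X)\cap s(Y)|=r(X)+r(Y)-r(X\cup Y)$. Also $s(X\cap Y)\subseteq s(X)\cap s(Y)$.

(d) By (a), a tight hyperplane $H$ is determined by $s(H)$, which omits exactly one index. ∎

**Lemma 2.2.** *A system of $r(R)$ sets presents $R$ if $|s(X)|\ge r(X)$ for all $X$, with equality for all cyclic flats.*

*Proof.* Independent sets are partial transversals by Hall's theorem. A circuit $C$ is not one, since $|s(C)|\le|s(\mathrm{cl}(C))|<|C|$. ∎

**Fundamental bases.** For a basis $B$, put $\mathcal P_B=(E-\mathrm{cl}(B-b))_{b\in B}$. In this system $s(X)$ is the least subset of $B$ that spans $X$. So $|s(X)|\geq r(X)$, with equality if and only if $B$ is adapted to $X$. Lemma 2.2 now gives:

> **(F)** If $B$ is a fundamental basis, then $\mathcal P_B$ is a presentation. Its tight sets are the sets to which $B$ is adapted.

Each set of $\mathcal P_B$ has a *private* element, that is, one lying in no other set. Conversely, if each set of a presentation has a private element, then one such element from each set gives a fundamental basis, by Lemma 2.1(a),(b). Thus $R$ is fundamental if and only if it has a fundamental basis.

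For every basis $B$ and every set $W$, the dual rank formula gives
$$|B\cap W|=r(W)\iff |(E-B)\cap(E-W)|=r^*(E-W). \tag{1}$$
The cyclic flats of $R^*$ are the complements of those of $R$. So the complement of a fundamental basis of $R$ is a fundamental basis of $R^*$.

We use three classical theorems.

**Maximal presentations** (Mason; Bondy and Welsh [5]; see [2, Section 2]). If $(P_i)$ presents $R$, then so do the sets $D_i=E-\mathrm{cyc}(E-P_i)\supseteq P_i$. Up to order, this *maximal presentation* does not depend on $(P_i)$. Each $E-D_i$ is a cyclic flat. The formula shows that the maximal presentation can be computed in polynomial time by bipartite matching.

**The Mason–Ingleton theorem** (see [4]). A matroid is transversal if and only if every nonempty family $Z_1,\dots,Z_k$ of cyclic flats satisfies
$$r\Big(\bigcap_j Z_j\Big)\le\sum_{\emptyset\ne J\subseteq[k]}(-1)^{|J|+1}\,r\Big(\bigcup_{j\in J}Z_j\Big). \tag{2}$$
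In a transversal matroid, (2) holds for all cyclic sets, because its right side equals $|\bigcap_j s(Z_j)|$.

**The union rank formula** (Nash-Williams). For matroids $G$ and $H$ on the same set,
$$r_{G\vee H}(W)=\min_{W'\subseteq W}\{r_G(W')+r_H(W')+|W-W'|\}. \tag{3}$$

A union sum has rank $r(M)+r(N)$. So its bases are the disjoint unions of a basis of $M^+$ and a basis of $N$.

## 3. The structure of bipartite sums

Let $K=(M,N;\Gamma)$, and let $\rho$ be the rank function of $M\oplus N$. In Sections 3 and 4, an expression $X\cup Y$ has $X\subseteq S$ and $Y\subseteq T$.

Call $X\cup Y$ *saturated* if $\Gamma(Y)\subseteq X$. Unions and intersections of saturated sets are saturated. For $Y\subseteq T$, put $\widehat Y=\Gamma(Y)\cup Y$.

**Lemma 3.1.**

*(a) We have $r_K\ge\rho$, with equality on saturated sets, and*
$$r_K(W)=\min\{\rho(L)+|W-L| : L\text{ saturated}\}. \tag{4}$$

*(b) $K^*=(N^*,M^*;\Gamma)$, where the two sides of $\Gamma$ are interchanged.*

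*(c) Every cyclic flat $X\cup Y$ of $K$ is saturated. Moreover, $Y$ is cyclic in $N$, and $X$ is a flat of $M$ that is a union of circuits of $M$ and members of $\mathcal F$.*

*(d) If $Y$ is cyclic in $N$, then $\widehat Y$ is cyclic in $K$, and $\mathrm{cl}_K(\widehat Y)\cap S=\mathrm{cl}_M(\Gamma(Y))$.*

*Proof.* (a) If $e$ is added freely on $\mathrm{cl}(A)$, then $r(W\cup e)=\min\{r(W\cup A),r(W)+1\}$. By induction, whatever the order of the additions,
$$r_{M_\Gamma}(X\cup Y)=\min_{Y'\subseteq Y}\{r_M(X\cup\Gamma(Y'))+|Y-Y'|\}.$$
Let $W=X\cup Y$. By (3), $r_K(W)$ is the minimum of
$$r_M(X'\cup\Gamma(Y'))+|X-X'|+r_N(Y'')+|Y-Y'|$$
over $X'\subseteq X$ and $Y'\subseteq Y''\subseteq Y$. The minimum is attained with $X'=X$ and $Y''=Y'$. The expression then equals $\rho(L)+|W-L|$ for the saturated set $L=X\cup\widehat{Y'}$, and so is at least $\rho(W)$.

If $W$ is saturated, the choice $Y'=Y$ gives $r_K(W)=\rho(W)$. Finally, every saturated $L$ satisfies $r_K(W)\le r_K(L)+|W-L|=\rho(L)+|W-L|$. This proves (4).

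(b) Write $L'=E-L$. By (4),
$$r_{K^*}(W)=|W|-\rho(E)+\min_L\{\rho(L)+|L'-W|\}=\min_L\{\rho^*(L')+|W-L'|\}.$$
The set $L$ is saturated if and only if $\Gamma(L'\cap S)\subseteq L'$. So this is formula (4) for $(N^*,M^*;\Gamma)$.

(c) Let $Z=X\cup Y$ be a cyclic flat, and let $L$ attain the minimum in (4) for $Z$. Then
$$r_K(Z)=r_K(L)+|Z-L|\ge r_K(Z\cap L)+|Z-L|.$$
So the elements of $Z-L$ are coloops of $K|Z$, and hence $Z\subseteq L$. Now $r_K(L)=r_K(Z)$, and $Z$ is a flat, so $Z=L$.

If $z\in Z-\Gamma(Y)$, then $Z-z$ is saturated as well. Thus $\rho(Z-z)=r_K(Z-z)=r_K(Z)=\rho(Z)$, so $z$ lies in a circuit of $M|X$ or of $N|Y$. It follows that $Y$ is cyclic, that $\Gamma(Y)$ is a union of members of $\mathcal F$, and that $X$ is the union of $\Gamma(Y)$ and circuits of $M$. The set $X$ is a flat of $M$ because $M=K|S$.

(d) For $y\in Y$ we have $r_K(\widehat Y-y)\ge\rho(\widehat Y-y)=\rho(\widehat Y)=r_K(\widehat Y)$. So $y$ lies in a circuit $C\subseteq\widehat Y$ of $K$. By (c), $\mathrm{cl}_K(C)$ contains $\Gamma(y)$, so $C\cup\Gamma(y)$ is cyclic. The union of these sets over all $y\in Y$ is $\widehat Y$.

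For $x\in S$, the set $\widehat Y\cup x$ is saturated. By (a), it has the same rank as $\widehat Y$ if and only if $x\in\mathrm{cl}_M(\Gamma(Y))$. ∎

Bonin and Kung's proof of statement 2 rests on the fact that a principal sum agrees in rank with $M\oplus N$ on unions and on intersections of cyclic flats. Allowing both operations together characterizes bipartite sums.

**Proposition 3.2.** *A semidirect sum $K$ of $M$ and $N$ is a bipartite sum if and only if $r_K=\rho$ on the family generated by the cyclic flats of $K$ under union and intersection.*

*Proof.* Necessity follows from Lemma 3.1(a),(c).

For sufficiency, let $U_t$ be the intersection of the cyclic flats containing $t\in T$, with $U_t=E$ if there are none. Put $\Gamma(t)=U_t\cap S$ and $K'=(M,N;\Gamma)$. Every cyclic flat of $K$ is saturated. Since $r_K(W)$ is the minimum of $r_K(Z)+|W-Z|$ over the cyclic flats $Z$, formula (4) gives $r_{K'}\le r_K$.

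Now let $X\cup Y$ be saturated, and write $\bigcup_{t\in Y}U_t=X_0\cup Y_0$. Then $X_0\subseteq X$ and $Y\subseteq Y_0$. Also $r_K(X_0\cup Y_0)=\rho(X_0\cup Y_0)$, since this set is $\emptyset$, $E$, or a member of the generated family. Thus $(K/X_0)|Y_0$ and its quotient $N|Y_0$ have equal rank, so they are equal. Therefore
$$r_K(X\cup Y)-r_M(X)\le r_{K/X_0}(Y)=r_N(Y).$$
So $r_K\le\rho$ on saturated sets, and (4) gives $r_K\le r_{K'}$. ∎

## 4. Proof of Theorem 1

### Part (a): (ii) implies (i)

Let $\mathcal P=(P_i)$ be a presentation of $M$ in which all members of $\mathcal F$ are tight. Let $\mathcal Q=(Q_j)$ be any presentation of $N$. We claim that $K$ is presented by
$$\big(P_1\cup\Gamma(P_1),\ \dots,\ P_{r(M)}\cup\Gamma(P_{r(M)}),\ Q_1,\ \dots,\ Q_{r(N)}\big). \tag{5}$$
The number of these sets that meet $X\cup Y$ is
$$|s_{\mathcal P}(X\cup\Gamma(Y))|+|s_{\mathcal Q}(Y)|\ \ge\ \rho(X\cup\widehat Y)\ =\ r_K(X\cup\widehat Y)\ \ge\ r_K(X\cup Y).$$
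Suppose that $X\cup Y$ is a cyclic flat. By Lemmas 3.1(c) and 2.1(b), it is saturated, $X$ is tight in $\mathcal P$, and $Y$ is tight in $\mathcal Q$. So equality holds throughout, and Lemma 2.2 proves the claim.

### Part (a): (i) implies (ii)

Fix a presentation of $K$. Put $S_0=\mathrm{cyc}_M(S)$, so that $S-S_0$ is the set of coloops of $M$.

Let $C$ be a circuit of $N$, and put $A=\Gamma(C)$. The sets $S_0$ and $\widehat C$ are cyclic in $K$, hence tight. They are also saturated, so
$$r_K(\widehat C)=r_M(A\cap S_0)+|A-S_0|+r_N(C),$$
$$r_K(S_0\cup\widehat C)=r_M(S_0)+|A-S_0|+r_N(C).$$
Hence Lemma 2.1(c) applies to $S_0$ and $\widehat C$, and their intersection $A\cap S_0$ is tight.

Take the $r_M(S_0)$ sets of the presentation that meet $S_0$, and intersect them with $S_0$. Add a singleton set for each coloop of $M$. The result is a presentation of $M$ that does not depend on $C$. In it, $A$ meets $r_M(A\cap S_0)+|A-S_0|=r_M(A)$ sets, as required.

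That $N$ is transversal is statement 3. In our setting the argument of [3] is short, so we include it. Let $Y_1,\dots,Y_k$ be cyclic flats of $N$. The sets $Z_j=S_0\cup\widehat{Y_j}$ are cyclic in $K$, so they satisfy (2). Every set $W$ occurring in that inequality is saturated and contains $S_0$, so
$$r_K(W)=r_M(S_0)+|W\cap(S-S_0)|+r_N(W\cap T).$$
By inclusion–exclusion, the first two terms contribute equally to the two sides of (2). What remains is (2) for $Y_1,\dots,Y_k$ in $N$. So $N$ is transversal.

### Part (b): (ii) implies (i)

Let $B_M$ and $T-B_N$ be the given fundamental bases of $M$ and $N^*$. Since $r_K\ge\rho$, the set $B_M\cup B_N$ is a basis of $K$.

Let $Z=X\cup Y$ be a cyclic flat of $K$. By Lemma 3.1(c), fact (F) and Lemma 2.1(b), $B_M$ is adapted to the flat $X$. That is, $|B_M\cap X|=r_M(X)$.

Apply the same argument to the cyclic flat $E-Z$ of $K^*=(N^*,M^*;\Gamma)$. It gives $|(T-B_N)\cap(T-Y)|=r_{N^*}(T-Y)$, so $|B_N\cap Y|=r_N(Y)$ by (1). Hence
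$$|(B_M\cup B_N)\cap Z|=\rho(Z)=r_K(Z),$$
and $B_M\cup B_N$ is a fundamental basis of $K$.

### Part (b): (i) implies (ii)

We use a lemma that holds for all union sums.

**Lemma 4.1.** *If a union sum $K=M^+\vee N_0$ is fundamental, then $N$ has a basis $B_N$ with $|B_N\cap Z|=r_N(Z\cap T)$ for every cyclic flat $Z$ of $K$.*

*Proof.* Write a fundamental basis of $K$ as the disjoint union of a basis $B_1$ of $M^+$ and a basis $B_N$ of $N$. Let $Z$ be a cyclic flat, and let $W'$ attain the minimum in (3) for $Z$. Then $r_K(Z)\ge r_K(W')+|Z-W'|$. Since $K|Z$ has no coloops, $W'=Z$. Therefore
$$|B_1\cap Z|+|B_N\cap Z|=r_K(Z)=r_{M^+}(Z)+r_N(Z\cap T).$$
Each term on the left is at most the corresponding term on the right, so the corresponding terms are equal. ∎

Let $K=(M,N;\Gamma)$ be fundamental. Then $K^*$ is a fundamental union sum of $N^*$ and $M^*$. Apply Lemma 4.1 to $K^*$, and then apply (1) in $M$. This gives a basis $B_M$ of $M$ that is adapted to $Z\cap S$ for every cyclic flat $Z$ of $K$.

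Taking $Z=\mathrm{cl}_K(X)$, with $X$ cyclic in $M$, shows that $B_M$ is fundamental. Taking $Z=\mathrm{cl}_K(\widehat C)$, with $C$ a circuit of $N$, shows by Lemma 3.1(d) that $B_M$ is adapted to $\Gamma(C)$. Interchanging $K$ and $K^*$ gives the required basis of $N^*$.

### Equivalence with (iii)

Let $\mathcal H$ be any family of subsets of $S$. The matroid $M_{\mathcal H}$ is the bipartite sum of $M$ with the rank-zero matroid on $\{e_A:A\in\mathcal H\}$, where $e_A$ has neighbourhood $A$. The circuits of this rank-zero matroid are its singletons. Its dual is free, and the unique basis of a free matroid is adapted to every set. So the equivalences already proved give:

> **(E1)** $M_{\mathcal H}$ is transversal if and only if $M$ has a presentation in which all members of $\mathcal H$ are tight.
>
> **(E2)** $M_{\mathcal H}$ is fundamental if and only if $M$ has a fundamental basis adapted to all members of $\mathcal H$.

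Applying these to $(M,\mathcal F)$ and $(N^*,\mathcal G)$ completes the proof of Theorem 1. ∎

*Proof of Corollary 2.* By [3, Lemma 3.17], $K\neq M\oplus N$ means that $A$ contains a non-loop of $M$ and $B$ contains a non-coloop of $N$. So some cocircuit of $M$ meets $A$, and some circuit of $N$ meets $B$. For $\Gamma=A\times B$ we get $A\in\mathcal F\subseteq\{\emptyset,A\}$ and $B\in\mathcal G\subseteq\{\emptyset,B\}$. The empty set imposes no condition, so Theorem 1, (E1) and (E2) give the result. ∎

## 5. Algorithms

The conditions in Theorem 1 ask for one suitable presentation among possibly exponentially many. We show that, for a single set $A$, it is enough to test one greedily chosen candidate.

Let $\mathcal D=(D_1,\dots,D_r)$ be the maximal presentation of $M$. Let $A\subseteq S$, and let $I$ be a basis of $A$. Call $J\subseteq[r]$ *feasible* if $I$ is a transversal of $(D_j)_{j\in J}$. The feasible sets are the bases of the transversal matroid on $[r]$ presented by $(s_{\mathcal D}(x))_{x\in I}$. Let $\mathcal D_J$ be obtained from $\mathcal D$ by replacing $D_i$ with $D_i-I$ for every $i\notin J$.

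**Proposition 5.1.** *Let $J$ be any feasible set minimizing $\sum_{j\in J}|D_j|$. Then $M$ has a presentation in which $A$ is tight if and only if $\mathcal D_J$ presents $M$. In that case $A$ is tight in $\mathcal D_J$.*

*Proof.* By Lemma 2.1(a), $A$ is tight in a presentation if and only if $I$ is. If $\mathcal D_J$ presents $M$, then $I$ meets only $|J|=|I|$ of its sets, so $I$ is tight.

Conversely, let $I$ be tight in a presentation $\mathcal P=(P_i)$, indexed so that $D_i=S-\mathrm{cyc}(S-P_i)$. The set $J_0=s_{\mathcal P}(I)$ is feasible. The system $\mathcal D_{J_0}$ lies, set by set, between $\mathcal P$ and $\mathcal D$, so it presents $M$.

*Claim. If $j\in J_0$, $i\notin J_0$, and $(J_0-j)\cup i$ is feasible, then $D_j\subseteq D_i$.*

Put $Z=S-D_i=\mathrm{cyc}(S-P_i)$. Since $Z$ is cyclic, it is tight in both $\mathcal P$ and $\mathcal D$. Hence $s_{\mathcal P}(Z)=s_{\mathcal D}(Z)$. Call this set $\sigma$, and note that $i\notin\sigma$.

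Since $i\notin J_0$, we have $I\subseteq S-P_i$. The elements of $I-Z$ are thus coloops of $M|(S-P_i)$, so $r(Z\cup I)=r(Z)+|I-Z|$. Lemma 2.1(c), applied to $Z$ and $I$ in $\mathcal P$, gives
$$|\sigma\cap J_0|=|Z\cap I|.$$
A matching of $I$ onto $(J_0-j)\cup i$ in $\mathcal D$ sends $Z\cap I$ injectively into $\sigma\cap(J_0-j)$. Therefore $j\notin\sigma$. This says that $D_j\cap Z=\emptyset$, which proves the claim.

By Brualdi's exchange theorem [6], there is a bijection $\pi:J_0-J\to J-J_0$ such that every $(J_0-j)\cup\pi(j)$ is feasible. The claim gives $D_j\subseteq D_{\pi(j)}$ for each $j$. By the minimality of $J$, all these inclusions are equalities. So $\mathcal D_J$ is a reordering of $\mathcal D_{J_0}$, and it presents $M$. ∎

The set $J$ is found by the greedy algorithm. To test whether $\mathcal D_J$ presents $M$, check that it has a full transversal. Then compute the maximal presentation of the matroid it presents, and compare the result with $\mathcal D$. All of this takes polynomial time.

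We also need a test for being fundamental. See [4] for related characterizations.

**Lemma 5.2.** *A transversal matroid with maximal presentation $\mathcal D=(D_1,\dots,D_r)$ is fundamental if and only if there are distinct elements $b_i\in D_i$ such that $b_i\in D_j$ implies $D_i\subseteq D_j$. Such elements form a fundamental basis.*

*Proof.* Such elements form a basis. Let $Z$ be a cyclic flat and let $i\in s(Z)$. Every $D_j$ containing $b_i$ contains $D_i$, and so meets $Z$. By Lemma 2.1(a), $b_i\in Z$. Thus the basis has $|s(Z)|=r(Z)$ elements in $Z$.

Conversely, let $\mathcal P$ be a presentation with private elements $b_i\in P_i\subseteq D_i$. Suppose that $D_i\not\subseteq D_j$, and let $Z$ be the complement of $D_j$, which is a cyclic flat. Then $i\in s_{\mathcal D}(Z)=s_{\mathcal P}(Z)$. By Lemma 2.1(a), $b_i\in Z$, so $b_i\notin D_j$. ∎

Finding the elements $b_i$ is a bipartite matching problem.

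The following observation will be used twice.

> **(R)** If the sets of a presentation of $M_{\mathcal H}$ are intersected with $S$, the result is a presentation of $M$ in which every $A\in\mathcal H$ is tight.

Indeed, $A\cup e_A$ is cyclic by Lemma 3.1(d), and it has rank $r_M(A)$.

**Corollary 5.3.** *Given a presentation of $M$ and a list $\mathcal H$ of subsets of $S$, one can decide in polynomial time whether $M_{\mathcal H}$ is transversal and whether it is fundamental. A presentation is found when one exists.*

*Proof.* Add the elements $e_A$ one at a time, applying Proposition 5.1 to the current matroid. If the test succeeds, adjoin $e_A$ to the sets that meet $A$. By (5), this presents the next extension. If the test fails, then by (E1) the next extension is not transversal. It is a restriction of $M_{\mathcal H}$, so $M_{\mathcal H}$ is not transversal either. If all tests succeed, apply Lemma 5.2. ∎

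*Proof of Theorem 3(a).* Let $\Gamma=\bigcup_{l=1}^k S_l\times T_l$. For $J\subseteq[k]$, put
$$Y_J=\mathrm{cyc}_N\Big(T-\bigcup_{l\notin J}T_l\Big).$$
Each $\Gamma(Y_J)$ is a union of members of $\mathcal F$. Conversely, let $C$ be a circuit of $N$ and put $J=\{l:C\cap T_l\ne\emptyset\}$. Then $C\subseteq Y_J$ and $\Gamma(C)=\Gamma(Y_J)$.

By Lemma 2.1(b) and (F), we may therefore replace $\mathcal F$ in Theorem 1 by the $2^k$ sets $\Gamma(Y_J)$. Each of them is computable in polynomial time. The same holds for $\mathcal G$, using $\mathrm{cyc}_{M^*}$.

Corollary 5.3 now decides whether $K$ is transversal. If it is, (R) and (5) give a presentation.

To decide whether $K$ is fundamental, first test $N$ by Lemma 5.2. If $N$ is not fundamental, then neither is $K$, by Theorem 1(b). Otherwise the complement of a fundamental basis of $N$ gives a presentation of $N^*$, by (F). Now apply Corollary 5.3 to both $M$ and $N^*$. ∎

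## 6. The complexity of the general case

### Membership in coNP

The family $\mathcal F$ can be exponentially large, but a small subfamily always decides the outcome.

**Lemma 6.1.** *Let $M$ be transversal, and let $\mathcal F$ be any family of subsets of $S$. There is a subfamily $\mathcal H$ with at most $|S|^2+1$ members such that $M_{\mathcal H}$ is transversal if and only if $M_{\mathcal F}$ is, and fundamental if and only if $M_{\mathcal F}$ is.*

*Proof.* By (E1) and (E2), both properties pass from a family to its subfamilies. When $M_{\mathcal H}$ is transversal, let $\mathcal D(\mathcal H)$ be its maximal presentation with each set intersected with $S$.

Start with $\mathcal H=\emptyset$. As long as $M_{\mathcal H}$ is transversal and some $A\in\mathcal F$ is not tight in $\mathcal D(\mathcal H)$, replace $\mathcal H$ by $\mathcal H'=\mathcal H\cup\{A\}$.

Suppose that $M_{\mathcal H'}$ is transversal. Deleting $e_A$ from its maximal presentation gives a presentation of $M_{\mathcal H}$. So, after reordering, $\mathcal D(\mathcal H')$ is contained set by set in $\mathcal D(\mathcal H)$. Some containment is strict, because $A$ is tight in $\mathcal D(\mathcal H')$ by (R). The total size of the sets is initially at most $|S|^2$, so the process stops within $|S|^2+1$ steps.

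If it stops with $M_{\mathcal H}$ not transversal, then neither matroid is transversal or fundamental. Otherwise every member of $\mathcal F$ is tight in $\mathcal D(\mathcal H)$, so $M_{\mathcal F}$ is transversal by (E1).

In this second case, suppose that $M_{\mathcal H}$ is fundamental. Take a fundamental basis $B$ of $M$ adapted to all members of $\mathcal H$. By (5), $\mathcal P_B$ extends to a presentation of $M_{\mathcal H}$. So, after reordering, $\mathcal P_B$ is contained set by set in $\mathcal D(\mathcal H)$. Hence every member of $\mathcal F$ is tight in $\mathcal P_B$. By (F) and (E2), $M_{\mathcal F}$ is fundamental. ∎

By Theorem 1 and Lemma 6.1, if $K$ is not transversal, then this is certified by at most $|S|^2+1$ circuits of $N$. If $K$ is not fundamental, then either $N$ is not fundamental, which Lemma 5.2 detects, or there is a certificate consisting of polynomially many circuits of $N$ or cocircuits of $M$. Corollary 5.3 checks these certificates. So both problems of Theorem 3 are in coNP.

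### Hardness

We start from Stockmeyer's reduction of CLIQUE to finding a shortest circuit of a transversal matroid (see [9]), and include the details.

Let a simple graph with at least one edge be given, together with an integer $q\ge4$ that is at most its number of vertices. Put
$$g=\binom q2,\qquad c=g-q-1\geq 1.$$
Let $G$ be the disjoint union of $g+2$ copies of the graph, and let $F$ be the edge set of $G$. Then $G$ has either no $q$-clique or at least $g+2$ of them.

Form a set system on $F$ consisting of $c$ copies of $F$ and, for each vertex, the set of edges at that vertex. Let $R$ be its transversal matroid.

*Claim. Every circuit of $R$ has at least $g$ elements. The circuits with exactly $g$ elements are the edge sets of $q$-cliques, and these are flats.*

A nonempty edge set covering $v$ vertices meets $v+c$ sets of the system. By Hall's theorem, a circuit $C$ covering $v$ vertices therefore satisfies $|C|=v+c+1=v+g-q$. Hence $\binom v2-v\ge\binom q2-q>0$, which forces $v\ge q$. So $|C|\ge g$, and equality implies that $C$ is the edge set of a $q$-clique.

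Conversely, the $g$ edges of a $q$-clique meet only $g-1$ sets. They are dependent, so they form a circuit. Any other edge has an end outside the clique, and so lies in a set that misses this circuit. Thus the circuit is a flat. This proves the claim.

*Proof of Theorem 3(b).* Add a new private element to each set of the system above, and let $\Pi$ be the set of new elements. This gives a fundamental matroid $N$ on $T=F\cup\Pi$ with $N|F=R$. Let $S$ be a disjoint copy of $F$, so $|S|\ge g+2$, and let $M=U_{g+1,S}$. Let $\Gamma$ join each element of $F$ to its copy, and each element of $\Pi$ to all of $S$. Put $K=(M,N;\Gamma)$.

Suppose that $G$ has no $q$-clique. By the claim, every member of $\mathcal F$ has at least $g+1$ elements, so it spans $M$. For a cocircuit $C^*$ of $M$, the set $T-\Gamma(C^*)$ is a $g$-subset of $F$. It is independent in $N$, so $\Gamma(C^*)$ spans $N^*$. Both $M$ and $N^*$ are fundamental, and every basis is adapted to every spanning set. By Theorem 1(b), $K$ is fundamental.

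Suppose that $G$ has a $q$-clique. Then $\mathcal F$ contains at least $g+2$ distinct $g$-subsets of $S$, each a hyperplane of $M$. Since $r(M)=g+1$, Lemma 2.1(d) shows that they cannot all be tight in one presentation. By Theorem 1(a), $K$ is not transversal.

So this one reduction shows that both problems are coNP-hard. ∎

*Proof of Theorem 4.* The graph $G$ has $g+2$ disjoint edges, so $r(R)>g$. Take a presentation of $R$ with $r(R)$ sets. As is standard, the sets matched to one basis form such a presentation. Add a set $S$ of $r(R)-g$ new elements to every one of these sets, and let $K$ be the resulting transversal matroid. Then $K/S$ is the truncation of $R$ to rank $g$.

If $G$ has no $q$-clique, this truncation is uniform, hence transversal. Otherwise it has rank $g$ and at least $g+2$ circuit-hyperplanes. By Lemma 2.1(b),(d), it is then not transversal. ∎

## 7. Arbitrary union sums

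*Proof of Theorem 5(a).* Let $K=M^+\vee N_0$ be fundamental. Its restriction $M$ is transversal. Take $B_N$ from Lemma 4.1. If $Y$ is a cyclic flat of $N=K/S$, then $Z=\mathrm{cyc}_K(S\cup Y)$ is a cyclic flat of $K$ with $Z\cap T=Y$. So $|B_N\cap Y|=r_N(Y)$, and $N$ is fundamental. This reproves the valid half of statement 4.

Conversely, let $(P_1,\dots,P_r)$ present $M$, and let $t_1,\dots,t_r$ be loops of a fundamental matroid $N$. The sets $P_i\cup t_i$ present a fundamental matroid $\widetilde M$. Let $M^+$ be $\widetilde M$ with the remaining elements of $T$ added as loops. Then
$$M^+\vee N_0=\widetilde M\oplus(N\backslash\{t_1,\dots,t_r\}),$$
which is fundamental. ∎

For a concrete counterexample to statement 4, let $L_1$ and $L_2$ be disjoint 3-sets, and let $M$ be presented by $(L_1,L_2,L_1\cup L_2)$. Both $L_i$ are cyclic flats of rank 2, and no 3-element basis meets both in two elements. So $M$ is not fundamental. Yet $M$ has a fundamental union sum with $U_{0,3}$. By Theorem 1(b), statement 4 does hold for all bipartite sums.

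Condition (ii) of Theorem 5(b) says that $M^+$ is induced from $M$ through a linking system, or bimatroid, in the sense of Schrijver [11] and Kung [8]. The computation below is related to the self-duality of the linking operation discussed in [10].

*Proof of Theorem 5(b).* Assume (i), and take $r(N)=0$. Then $(M^+)^*=H\vee(M^*)_0$ for a matroid $H$ having $T$ as a basis, where $(M^*)_0=M^*\oplus U_{0,T}$. The bases of this union are the disjoint unions of a basis of $H$ and a basis $B^*$ of $M^*$. Taking complements gives (ii) with $L=H^*$.

Assume (ii), and let $N$ be arbitrary. The matroid $L\vee N_0$ is a union sum of the free matroid on $S$ and $N$. So its dual $H$ satisfies $H|T=N^*$ and $r(H)=r(N^*)$. Thus $H\vee(M^*)_0$ is a union sum of $N^*$ and $M^*$.

The complements of its bases are the sets $(B-B^*)\cup B_N$, where $B$ is a basis of $L$, $B^*\subseteq B$ is a basis of $M^*$, and $B_N$ is a basis of $N$ disjoint from $B$. Since $B^*\subseteq S$, the set $B_N$ is disjoint from $B$ if and only if it is disjoint from $B-B^*$. By (ii), these sets are exactly the bases of $M^+\vee N_0$. Hence $(M^+\vee N_0)^*=H\vee(M^*)_0$. ∎
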